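\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LMV}{\mathcal{L}_{MV}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Full Models and the Generic Multiverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meadows proved that Steel's theory $MV$ of the generic multiverse has an internally categorical axiomatization, but its key schema cannot be read as a second order axiom. We obtain internal categoricity from a weaker schema, and without assuming a common domain. Unlike its predecessor, the new axiomatization consistently has a full second order model, which is then unique. The existence of this model is equiconsistent with an inaccessible cardinal. It cannot be proved outright: if the continuum hypothesis holds, then no internally categorical axiomatization of $MV$ has a full model.
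\end{abstract}

\maketitle

The internal categoricity theorems for $PA$ and $ZFC$ come with an explanation. Induction and Replacement are the first order traces of second order axioms, and anyone who accepts those axioms has a reason to keep accepting the schemata when the language grows. Behind the theorem of \citet{Va}, for example, stands the theorem of Zermelo.

\citet{Me} recently added an unexpected theory to the list. He showed that the theory $MV$ of the generic multiverse, due to \citet{St}, has an axiomatization $MV^{*}$ that is internally categorical. Its key schema, World-domination, says that each definable inner model is contained in a world. This time the explanation is missing. Meadows observes that World-domination fails for undefinable inner models, and concedes that it approximates no second order axiom. So we have an analogue of V\"a\"an\"anen's theorem with no analogue of Zermelo's behind it. Is that a feature of the multiverse, or just of this axiomatization?

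We are going to answer this question. Call an inner model a \emph{generator} if every set is generic over it, and let $MV^{\dagger}$ be the result of restricting World-domination to generators. A subscript $2$ indicates the second order version of an axiomatization. Precise definitions follow in the first two sections.

\begin{main}\
\begin{enumerate}
\item $MV^{\dagger}$ axiomatizes $MV$ and is internally categorical, even when the two multiverses have different domains. Hence $MV^{\dagger}_{2}$ has at most one full model up to isomorphism.
\item The existence of a full model of $MV^{\dagger}_{2}$ is equiconsistent, over $ZFC$, with the existence of an inaccessible cardinal. Moreover, any theory that holds in $V_{\delta}$ for an inaccessible $\delta$ can consistently hold in one of its worlds.
\item $MV^{*}_{2}$ has no full model. If the continuum hypothesis holds, then no internally categorical axiomatization of $MV$ has a full model.
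\end{enumerate}
\end{main}

Part (1) draws Meadows' conclusion from weaker hypotheses, and its proof is an adaptation of his. Parts (2) and (3) contain the real work. They show that the weakening is strict, that it removes the obstacle to a second order reading, and that no other choice of axioms would give a model provably. The multiverse was designed to leave the continuum hypothesis aside. Yet it can have a Zermelo-style characterization only if that hypothesis is false.

Sections \ref{sec:mv} and \ref{sec:ic} introduce the theory and the relevant notions of categoricity. We prove (1) in Section \ref{sec:cat}, (3) in Section \ref{sec:no} and (2) in Section \ref{sec:yes}. Section \ref{sec:disc} discusses the results and their limits.

\section{What is $MV^{\dagger}$?}\label{sec:mv}

\subsection{Notation}

Our metatheory is $ZFC$, and \citet{Je} is our reference for forcing. ``Generic'' always means set-generic. A set is \emph{generic over} $N$ if it belongs to a generic extension of $N$, and $U$ is a \emph{ground} of $W$ if $W$ is a generic extension of $U$. By the Laver--Woodin theorem, the grounds of a model of $ZFC$ form a uniformly definable family $\mathsf{W}_{r}$, indexed by its elements. We write $HC$ for the set of hereditarily countable sets, $\C_{\gamma}$ for the L\'evy collapse $Col(\omega,{<}\gamma)$, and $N_{\alpha}$ for the collection of elements of $N$ of rank less than $\alpha$. We shall use the following fact constantly.

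\begin{fact}[{\citealp[15.42--15.43]{Je}}]\label{f:int}
Suppose $W\subseteq U\subseteq W[g]$ are transitive models of $ZFC$, where $g\subseteq\Po$ is $W$-generic. Then $U$ is a ground of $W[g]$, and $U$ is a generic extension of $W$ by a complete subalgebra of $RO(\Po)$. In particular, this applies to $U=W[a]$ for each set of ordinals $a\in W[g]$.\footnote{The usual proof, spelled out in \citet{FHR}, needs only that each of the three classes satisfies $ZFC$. So it is available in the combined theories of Section \ref{sec:ic}.}
\end{fact}

\subsection{The theory}

The language $\LMV$ has a sort for sets and a sort for worlds. $MV$ says that worlds are extensional, transitive, have the same ordinals and satisfy each axiom of $ZFC$, and that every set belongs to a world. It also has three closure axioms. \emph{Extension} says that for each poset in a world, some generic extension by that poset is a world. \emph{Refinement} says that the grounds of a world are worlds. \emph{Amalgamation} says that any two worlds are grounds of a common world.

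By an \emph{inner model} we mean a transitive class $N$ that contains the ordinals, is closed under the G\"odel operations, has a bijection from each of its elements to an ordinal, and has $N_{\alpha}\in N$ for every ordinal $\alpha$. This is a single sentence about $N$. If Separation and Collection hold for formulae mentioning $N$, then reflection along the $N_{\alpha}$ shows that an inner model satisfies $ZFC$.\footnote{Compare \citet[Theorem 13.9]{Je}. Since Powerset fails in the background, we need $N_{\alpha}\in N$ in place of almost universality. The class of all sets is almost universal.} A \emph{generator} is an inner model $N$ such that every set has the form $\tau_{g}$, where $\tau\in N$ is a name and $g$ is an $N$-generic filter. Amalgamation implies that every world is a generator.

Now consider the following schemata.
\begin{description}
\item[Global] The sets satisfy $ZFC^{-}$, formulated with Separation, Collection and Set Induction, and every set is countable.
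\item[World-domination] If $N$ is an inner model, then $N$ is contained in a world.
\item[Generic-domination] If $N$ is a generator, then $N$ is contained in a world.
\end{description}
Meadows' $MV^{*}$ is $MV$ with Global and World-domination. We let $MV^{\dagger}$ be $MV$ with Global and Generic-domination. Neither has more theorems than $MV$.

\begin{fact}[\citealp{Me}]\label{f:me}
$MV$ proves every $\LMV$-instance of Global and of World-domination.\footnote{Meadows credits the key idea for World-domination to Goldberg. His proof of Global covers formulae with world variables. Each countable model of $MV$ arises from a $\C_{Ord}$-extension $M[G]$ of one of its worlds, its worlds are uniformly definable in $\langle M[G],\in,M\rangle$, and that structure satisfies $ZFC^{-}$ with its extra predicate.}
\end{fact}

\section{What is strong internal categoricity?}\label{sec:ic}

Following \citet{EL}, we treat categoricity as a property of schemata. A \emph{schema} is a sentence of $\LMV$ with extra relation variables. Its instances come from substituting formulae, with parameters, for those variables.

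\begin{defn}
An \emph{axiomatization} $A$ of $MV$ consists of $MV$ together with a set of schemata, including Global, all of whose $\LMV$-instances are theorems of $MV$. The second order theory $A_{2}$ is obtained by universally quantifying the relation variables. A \emph{full model} of $A$, or of $A_{2}$, is a model of $A_{2}$ in which these variables range over all relations.\footnote{The axioms saying that worlds satisfy $ZFC$ remain a list of first order sentences. As Meadows notes, a second order reading of them contradicts Extension.}
\end{defn}

To compare two multiverses, we use a language with one sort for sets and two sorts for worlds. For $k=0,1$ it has a predicate $\D_{k}$ for the $k$-sets and a membership relation $\in_{k}$. Since $\D_{0}$ and $\D_{1}$ might be disjoint, we need some means of talking about finite correspondences between them. As in \citet{GL}, very little is required. We add a ternary predicate $R$ on the set sort, with axioms saying that $R(r,\cdot,\cdot)$ is empty for some $r$, and that the result of adding one pair to any $R(r,\cdot,\cdot)$ has the form $R(r',\cdot,\cdot)$. Let $A(0,1)$ consist of these two axioms and a copy of $A$ for each $k$, where every formula of the combined language may be substituted into the schemata of either copy.

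\begin{defn}
$A$ is \emph{strongly internally categorical} if some formula defines, provably in $A(0,1)$, an isomorphism between the two multiverses. $A$ is \emph{internally categorical} if this holds under the extra assumptions that $\D_{0}$ and $\D_{1}$ are both the whole set sort and that $R(r,a,b)$ means $\langle a,b\rangle\in_{0}r$.
\end{defn}

Meadows' theorem gives a definable isomorphism for $MV^{*}$ under these extra assumptions and a further one, namely that the two multiverses also share their world sort. Any model of his combined theory yields a model of $MV^{\dagger}(0,1)$ when we take two copies of that sort. So his theorem is a special case of Theorem \ref{t:cat} below.

Any two full models of $A$ can be placed side by side in a model of $A(0,1)$. Thus a strongly internally categorical axiomatization has at most one full model up to isomorphism.

\section{When $MV$ is strongly internally categorical}\label{sec:cat}

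We deal with the sets first. This is the familiar categoricity argument for second order arithmetic; see \citet{GL} for a general treatment. It uses Global only for formulae without world variables.

\begin{lem}\label{l:sets}
The axioms for $R$ and the two copies of Global prove that a definable map $\sigma$ is an isomorphism from $\langle\D_{0},\in_{0}\rangle$ to $\langle\D_{1},\in_{1}\rangle$.
\end{lem}

\begin{proof}
Let $\omega^{0}$ and $\omega^{1}$ be the two versions of $\omega$. Each satisfies induction for the combined language. Put $\pi(n)=m$ if some $R(r,\cdot,\cdot)$ is an order isomorphism between the predecessors of $n\in\omega^{0}$ and those of $m\in\omega^{1}$. By induction, two such isomorphisms agree where both are defined. By induction and the axioms for $R$, there is one for every $n$ and one for every $m$. So $\pi:\omega^{0}\cong\omega^{1}$. By Separation on each side, $\pi$ matches the relations on $\omega^{0}$ in $\D_{0}$ with the relations on $\omega^{1}$ in $\D_{1}$.

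A \emph{code} is a well-founded extensional relation on a subset of $\omega$ with a distinguished point. It denotes the image of that point under the Mostowski collapse. Global implies that every code denotes a set and that every set has a code. Being a code is expressible by quantifying over $\omega$ and relations on $\omega$, and so are equality and membership between the sets denoted by two codes. Hence $\pi$ preserves all three. Let $\sigma$ send the set denoted by a code to the set denoted by its image under $\pi$.
\end{proof}

For the worlds we use Meadows' sandwich argument, noting that it only ever needs to dominate generators.

\begin{thm}\label{t:cat}
$MV^{\dagger}$ is a strongly internally categorical axiomatization of $MV$.
\end{thm}

\begin{proof}
It is an axiomatization by Fact \ref{f:me}. Work in $MV^{\dagger}(0,1)$ and identify the two set domains using $\sigma$. Let $W$ be a $0$-world. Then $W$ is a generator, so Generic-domination on side $1$ gives a $1$-world $U\supseteq W$. Likewise, $U$ is a generator and so is contained in a $0$-world. By Amalgamation, we may take that $0$-world to be a generic extension $W[g]$. Now $W\subseteq U\subseteq W[g]$, so $W$ is a ground of $U$ by Fact \ref{f:int}. By Refinement on side $1$, some $1$-world has the same elements as $W$. The argument is symmetric and worlds are extensional, so $\sigma$ induces a bijection between the world sorts that preserves membership.
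\end{proof}

Let us see what a full model has to look like. For the rest of the paper, inner models and generators are those of $HC$. So an inner model is just a transitive model of $ZFC$ of height $\omega_{1}$. Its power sets are countable, and therefore generic filters over it always exist. Given a generator $M$, let $\W_{M}$ be the structure whose set domain is $HC$ and whose worlds are the grounds of the generic extensions of $M$.

\begin{lem}\label{l:full}
If $M$ is a generator, then $\W_{M}\models MV$. A model of $MV$ with set domain $HC$ is equal to $\W_{M}$ for each of its worlds $M$. Every full model of an axiomatization of $MV$ is isomorphic to some $\W_{M}$.
\end{lem}

\begin{proof}
Only Extension and Amalgamation need comment in the first statement. If $U$ is a ground of $M[g]$ and $h\subseteq\Po\in U$ is $M[g]$-generic, then $U[h]$ is a ground of $M[g][h]$ by the product lemma. Given $M[g_{0}]$ and $M[g_{1}]$, choose $M[g]$ containing $g_{0}$ and $g_{1}$. Both are grounds of $M[g]$ by Fact \ref{f:int}, and hence so are their grounds.

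Next take a model of $MV$ on $HC$ and one of its worlds $M$. By Amalgamation, each world is a ground of a generic extension of $M$. Conversely, any $M$-generic $g$ belongs to a world of the form $M[h]$. Then $M[g]$ and its grounds are worlds by Fact \ref{f:int} and Refinement.

Finally, $HC$ satisfies the second order version of Global. So by Lemma \ref{l:sets}, the set domain of any full model is isomorphic to $HC$.
\end{proof}

Say that $M$ \emph{dominates} $N$ if $N$ is contained in a generic extension of $M$. Then $MV^{*}_{2}$ has a full model iff some generator dominates every inner model, and $MV^{\dagger}_{2}$ has a full model iff some generator dominates every generator.

\section{When there is no full model}\label{sec:no}

Meadows finds an undominated inner model by class forcing over a countable world. The worlds of a full model are uncountable, so we cannot simply pick a class generic. Instead we build a chain of $\omega_{1}$ set-generic extensions. At limit stages we repair the earlier generics so that they fit together. This device comes from the upward closure theorems of \citet{FHR} and \citet{Ha16}.

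We also want the old world to be definable in the new one. Recall that $W\subseteq U$ has the \emph{$\delta$-cover property} if every subset of $W$ in $U$ of $U$-size less than $\delta$ is contained in a set in $W$ of $W$-size less than $\delta$. It has the \emph{$\delta$-approximation property} if a subset of $W$ in $U$ belongs to $W$ whenever its intersection with each set in $W$ of $W$-size less than $\delta$ does.

\begin{fact}[{Hamkins; see \citealp[Lemma 13]{Ha03} and \citealp[Section 1]{FHR}}]\label{f:ha}
Adding a Cohen real and then forcing with a countably closed poset gives an extension with the $\omega_{1}$-approximation and cover properties. If $W$ is an inner model of $ZFC$ in $U$, the extension has the $\delta$-approximation and cover properties for a regular $\delta$, and $(\delta^{+})^{W}=(\delta^{+})^{U}$, then $W$ is definable in $U$ from a parameter.
\end{fact}

\begin{lem}\label{l:chain}
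Let $M$ be a generator and let $z_{\alpha}\in HC$ for $\alpha<\omega_{1}$. There is an inner model $N\supseteq M$ such that:
\begin{enumerate}
\item[(a)] $M$ does not dominate $N$;
\item[(b)] $M$ is definable in $N$ from a parameter; and
\item[(c)] every $z_{\alpha}$ is generic over $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M'=M[c]$, where $c$ is a Cohen real over $M$. Working in $M'$, define recursively
\[
\E_{i}=\prod_{l<i}Add(\mu_{l},1)\quad\text{with full support},\qquad\mu_{i}=(|\E_{i}|+\aleph_{1})^{+}.
\]
For $i<j$ we have $\E_{j}\cong\E_{i}\times\E_{[i,j)}$, where the first factor has size less than $\mu_{i}$ and the second is ${<}\mu_{i}$-closed. We regard conditions in $\E_{i}$ as partial functions from $\{\langle l,\nu\rangle\mid l<i,\ \nu<\mu_{l}\}$ to $2$, and we identify a generic filter with its union. Restriction to $i$ means restriction to the columns $l<i$.

If $H$ is generic and $p$ is a condition, then the part of $H$ on $\dom(p)$ is a condition. So overwriting $H$ with $p$ amounts to applying an automorphism in $M'$. The result is generic and generates the same extension. Write $H\sim J$ if $H$ and $J$ are $M'$-generic and agree outside the domain of some condition. This is an equivalence relation, and it is preserved by restriction.

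We construct a continuous increasing sequence $\langle j_{\alpha}\rangle_{\alpha<\omega_{1}}$ and $\E_{j_{\alpha}}$-generics $H_{\alpha}$ such that
\[
H_{\beta}\res j_{\alpha}\sim H_{\alpha}\quad\text{whenever }\alpha<\beta.
\]
Start with $j_{0}=0$. Given $H_{\alpha}$, choose $M[g]$ containing $c$, $H_{\alpha}$ and $z_{\alpha}$. By Fact \ref{f:int}, $M[g]=M'[H_{\alpha}][k_{\alpha}]$, where $k_{\alpha}$ is generic for a poset $\Q_{\alpha}\in M'[H_{\alpha}]$ whose domain is an ordinal. Choose $j_{\alpha+1}>j_{\alpha}$ so that $\mu_{j_{\alpha+1}}$ exceeds this ordinal. Obtain $H_{\alpha+1}$ by adjoining to $H_{\alpha}$ a filter that is $\E_{[j_{\alpha},j_{\alpha+1})}$-generic over $M[g]$. By the product lemma, $k_{\alpha}$ is generic over $M'[H_{\alpha+1}]$.

Now suppose $\beta$ is a limit. Choose $\alpha_{0}<\alpha_{1}<\cdots$ cofinal in $\beta$, put $i_{n}=j_{\alpha_{n}}$, and list the dense subsets of $\E_{j_{\beta}}$ in $M'$ as $\Delta_{0},\Delta_{1},\ldots$ We build functions $J_{0}\subseteq J_{1}\subseteq\cdots$ and conditions $p_{0}\subseteq p_{1}\subseteq\cdots$ in $\E_{j_{\beta}}$ with
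\[
J_{n}\sim H_{\alpha_{n}},\qquad p_{n}\res i_{n}\subseteq J_{n},\qquad p_{n+1}\in\Delta_{n}.
\]
Let $J_{0}=H_{\alpha_{0}}$ and $p_{0}=\emptyset$. The conditions $q\res i_{n}$ with $p_{n}\subseteq q\in\Delta_{n}$ are dense below $p_{n}\res i_{n}$. Since $J_{n}$ is generic, there is $p_{n+1}\in\Delta_{n}$ extending $p_{n}$ with $p_{n+1}\res i_{n}\subseteq J_{n}$. Obtain $J_{n+1}$ from $H_{\alpha_{n+1}}$ by replacing its part below $i_{n}$ with $J_{n}$ and then overwriting with $p_{n+1}\res i_{n+1}$. Since $H_{\alpha_{n+1}}\res i_{n}\sim J_{n}$, the total effect is to overwrite with one condition. Finally, let $H_{\beta}=\bigcup_{n}J_{n}$. This includes every $p_{n}$, so it is generic, and $H_{\beta}\res i_{n}=J_{n}\sim H_{\alpha_{n}}$. The construction is complete.

Let $N$ be the union of the increasing chain $\langle M'[H_{\alpha}]\rangle_{\alpha<\omega_{1}}$. By Easton's lemma \citep[15.19]{Je}:
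\begin{equation}\tag{$*$}
N\text{ and }M'[H_{\alpha}]\text{ have the same sequences of ordinals of length}<\mu_{j_{\alpha}}.
\end{equation}
It follows by induction on $\eta<\omega_{1}$ that $N_{\eta}=(M'[H_{\alpha}])_{\eta}$ for all sufficiently large $\alpha$. So $N_{\eta}\in N$. The other clauses in the definition of an inner model pass to unions of chains, so $N$ is an inner model.

For (a), suppose $N\subseteq M[g]$. Then $M[g]$ is a generic extension of $M'$ by a poset of size less than some $\mu_{i}$. If $j_{\alpha}>i$, then column $i$ of $H_{\alpha}$ gives a subset of $\mu_{i}$ that is not in $M'$, although all of its proper initial segments are. So small a poset cannot add such a set, since one condition in the generic would decide cofinally many of the initial segments.

For (b), each extension $M\subseteq M'[H_{\alpha}]$ has the $\omega_{1}^{M}$-approximation and cover properties by Fact \ref{f:ha}. Both properties pass to the union $N$. By $(*)$ with $\alpha=0$, the models $M$ and $N$ have the same $\omega_{1}$ and $\omega_{2}$. So the second part of Fact \ref{f:ha} applies.

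For (c), $(*)$ shows that every subset of $\Q_{\alpha}$ in $N$ lies in $M'[H_{\alpha+1}]$. So $k_{\alpha}$ is $N$-generic, and $z_{\alpha}\in N[k_{\alpha}]$.
\end{proof}

The second part of the next theorem applies to schemata about which we know nothing except that $MV$ proves their instances. The point of clause (b) is that this is enough.

\begin{thm}\label{t:no}
$MV^{*}_{2}$ has no full model. If the continuum hypothesis holds, then no internally categorical axiomatization of $MV$ has a full model.
\end{thm}

\begin{proof}
The first statement follows from Lemmas \ref{l:full} and \ref{l:chain}(a). For the second, suppose that $A$ is internally categorical and has a full model, which we may take to be $\W_{M}$. Since $|HC|=\aleph_{1}$, we can apply Lemma \ref{l:chain} to an enumeration of $HC$. The resulting $N$ is a generator, so $\W_{N}\models MV$.

Consider the combined structure with $\W_{M}$ on side $0$ and $\W_{N}$ on side $1$, both on the set domain $HC$. Side $0$ satisfies all combined instances of the schemata of $A$, because it is a full model. As for side $1$, note that $N$ is one of its worlds, so $M$ is definable in $\W_{N}$ from parameters. The $0$-worlds are the classes $(\mathsf{W}_{r})^{M[g]}$. So we can replace each $0$-world variable by set variables for $r$, $g$ and its poset, and replace identity of $0$-worlds by coextensionality. This turns each combined instance for side $1$ into an $\LMV$-instance with parameters, and such instances hold in every model of $MV$.

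We therefore have a model of $A(0,1)$ with a common set domain, and so $\W_{M}\cong\W_{N}$. The isomorphism must be the identity on the transitive set $HC$. Hence $N$ is a world of $\W_{M}$, contradicting Lemma \ref{l:chain}(a).
\end{proof}

\section{When there is a full model}\label{sec:yes}

Lemma \ref{l:chain} can make any $\aleph_{1}$ sets generic over $N$. If there are more reals than that, we may hope that one of them is always missed. We now force this to happen.

The idea is that an undominated model must contain sets of ever greater complexity over the ground model. We add a real that works like a row of locked boxes, each holding a longer piece of a collapsing function. To open a box one needs the contents of the previous box and an old set of sufficient complexity. A small extension of the ground model soon runs out of such keys. An undominated model never does, and so it cannot absorb the real without collapsing all of its ordinals.

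Throughout this section, $\kappa$ is an inaccessible cardinal of $V$ that is not Mahlo, $M=V_{\kappa}$, and $B\subseteq\kappa$ is a set in $V$. Fix in $V$ a club $C^{*}\subseteq\kappa$ of singular strong limit cardinals. For each $\beta\in C^{*}$, fix a cofinal set $d_{\beta}\subseteq\beta$ of order type less than $\beta$. In an extension where $\kappa=\omega_{1}$, call an inner model $N$ \emph{$B$-reshaped} if for club many $\beta<\kappa$ there is $a\subseteq\beta$ in $N$ such that $\beta$ is singular in $L[B\cap\beta,a]$. Our target is the following.

\begin{thm}\label{t:force}
There is a $\kappa$-cc poset of size $2^{\kappa}$ which forces that $\kappa=\omega_{1}$, that $2^{\aleph_{0}}=(2^{\kappa})^{V}$, and that $M$ is a generator dominating every $B$-reshaped generator.
\end{thm}

\subsection{Finding keys}

Call a set of ordinals $a$ in a generic extension \emph{$\beta$-small} if $V[a]$ is a generic extension of $V$ by a poset of $V$-size less than $\beta$. This depends only on $V[a]$. By Fact \ref{f:int}, every set of ordinals added by a poset of size $\mu$ is $(2^{\mu})^{+}$-small. In particular, if $\beta\in C^{*}$, then a poset of size less than $\beta$ adds only $\beta$-small sets. A \emph{key at} $\beta\in C^{*}$ is a set $a\subseteq\beta$ such that $a$ is not $\beta$-small and $\beta$ is singular in $L[B\cap\beta,a]$.

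\begin{lem}\label{l:keys}
Work in a generic extension of $V$ in which $\kappa=\omega_{1}$. Suppose that $N$ is a $B$-reshaped inner model that is not contained in any generic extension of $M$. Then $N$ contains a key at $\beta$ for club many $\beta<\kappa$.
\end{lem}

\begin{proof}
We first show that for each infinite $V$-cardinal $\gamma<\kappa$, some set of ordinals in $N$ is not $\gamma$-small. Suppose otherwise. Then for each set of ordinals $a\in N$, the model $V[a]$ is generated over $V$ by a subset of $\gamma$. Let $\theta=((2^{\gamma})^{+})^{V}$, and for $\alpha<\kappa$ let
\[
S_{\alpha}=\bigcup\{\mathcal{P}(\gamma)\cap V[a]\mid a\in N_{\alpha}\text{ is a set of ordinals}\}.
\]
This sequence is increasing and continuous. Let $I=\{\alpha<\kappa\mid S_{\alpha+1}\neq S_{\alpha}\}$. Given $\eta<\kappa$, choose a set of ordinals $b\in N$ coding $N_{\eta}$. Then $\langle S_{\alpha}\rangle_{\alpha\leq\eta}\in V[b]$. Since $b$ is $\gamma$-small, $\theta$ is a cardinal above $2^{\gamma}$ in $V[b]$. So $I\cap\eta$ has order type less than $\theta$. As $\eta$ was arbitrary, $I$ has order type at most $\theta<\kappa$, and so it is bounded in $\kappa$.

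Take $\eta$ above $I$ and $b$ as before. Every $S_{\alpha}$ is contained in $V[b]$, so every set of ordinals in $N$ lies in $V[b]$. Thus $N\subseteq V_{\kappa}^{V[b]}$. This is a generic extension of $M$, which contradicts our hypothesis.

There are therefore club many $\beta\in C^{*}$ such that, for all $\gamma<\beta$, we have $|N_{\gamma}|^{N}<\beta$ and some set of ordinals in $N_{\beta}$ is not $\gamma$-small. For such $\beta$, choose $a_{0}\subseteq\beta$ in $N$ coding $N_{\beta}$. If $a_{0}$ were added by a poset of size $\mu<\beta$, then all sets of ordinals in $N_{\beta}$ would be $(2^{\mu})^{+}$-small. But $(2^{\mu})^{+}<\beta$, so no such poset adds $a_{0}$. For club many of these $\beta$, there is also $a_{1}\subseteq\beta$ in $N$ such that $\beta$ is singular in $L[B\cap\beta,a_{1}]$. Interleaving $a_{0}$ and $a_{1}$ gives a key.
\end{proof}

\subsection{Locking the boxes}

We use the almost disjoint coding of \citet{JS}. For $K\subseteq2^{\omega}$, let $\A(K)$ consist of the pairs $\langle s,F\rangle$, where $s\subseteq2^{<\omega}$ and $F\subseteq2^{\omega}\setminus K$ are finite. Put $\langle s',F'\rangle\leq\langle s,F\rangle$ if $s'\supseteq s$, $F'\supseteq F$ and no element of $s'\setminus s$ is an initial segment of a member of $F$. This poset is $\sigma$-centered. Let $x\subseteq2^{<\omega}$ be the union of the first coordinates of a generic filter. The filter can be recovered from $x$, and density arguments show that for every $y\in2^{\omega}$ \emph{in the ground model},
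\begin{equation}\tag{$**$}
y\in K\iff\text{infinitely many initial segments of }y\text{ belong to }x.
\end{equation}

Say that $\Q\in Z$ is a \emph{$Z$-complete suborder} of $\Q'$ if it is a suborder with the same incompatibility relation, and its maximal antichains in $Z$ remain maximal in $\Q'$. The next lemma is the absoluteness argument of \citet{JuS} for Suslin ccc posets, applied to a poset that is Borel only from the viewpoint of the smaller model.

\begin{lem}\label{l:ad}
Let $Z_{0}\subseteq Z_{1}$ be transitive models of $ZFC$, and let $K\in Z_{1}$ be a subset of $2^{\omega}$. Suppose that $K\cap Z_{0}$ belongs to $Z_{0}$ and is countable there. Then $\A(K\cap Z_{0})^{Z_{0}}$ is a $Z_{0}$-complete suborder of $\A(K)^{Z_{1}}$.
\end{lem}

\begin{proof}
In either poset, $\langle s,F\rangle$ and $\langle s',F'\rangle$ are compatible iff $\langle s\cup s',F\cup F'\rangle$ extends both. This is a Borel condition that does not mention $K$. Let $X\in Z_{0}$ be a maximal antichain of the smaller poset, so that $X$ is countable in $Z_{0}$. Suppose some condition $\langle s,\{y_{1},\ldots,y_{n}\}\rangle$ of the larger poset is incompatible with every member of $X$. Then $Z_{1}$ satisfies that there are $y_{1},\ldots,y_{n}\notin K\cap Z_{0}$ with this property. That statement is $\Sigma^{1}_{1}$ in enumerations of $X$ and $K\cap Z_{0}$ taken from $Z_{0}$. So it holds in $Z_{0}$, contradicting the maximality of $X$.
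\end{proof}

Now let $Y$ be a generic extension of $V$ in which $\kappa$ is regular, and let $C\subseteq C^{*}$ be a club in $V$. For $\beta\in C$, write $\beta'$ for the next element of $C$. Let $w$ be the function added by forcing with $\C_{\kappa}$ over $Y$, and write $w\res\beta$ for its $\C_{\beta}$-generic part.

Suppose $\beta\in C$, $a\subseteq\beta$, and $\beta$ is singular in $L[B\cap\beta,a]$. Then $\beta$ is countable in $L[B\cap\beta,a,w\res\beta]$. Let $r(\beta,a)$ be the real that codes the structure
\[
\langle\beta,<,B\cap\beta,a,w\res\beta\rangle,
\]
pulled back to $\omega$ along the first bijection $\omega\to\beta$ in that model. The real $r(\beta,a)$ determines this structure. Conversely, by condensation, a transitive model of $ZFC$ of height at least $\kappa$ containing $B\cap\beta$, $a$ and $w\res\beta$ can tell whether $r(\beta,a)$ is defined, and computes it correctly. Let $m_{\beta}=r(\beta,d_{\beta})$, viewed as a subset of $\omega$. Note that $m_{\beta}\in V[w\res\beta]$.

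Coding pairs recursively as elements of $2^{\omega}$, we define in $Y[w]$
\[
K=\{\langle r(\beta,a),n\rangle\mid\beta\in C,\ a\in Y\text{ is a key at }\beta,\text{ and }n\in m_{\beta'}\}.
\]
Let $\Q(C)$ be the poset $\C_{\kappa}*\A(\dot{K})$ of $Y$. It has the $\kappa$-cc, and it adds $w$ and $x$. First we check that a model with all of the keys cannot absorb $x$.

\begin{lem}\label{l:kill}
Work in a generic extension of $Y[w][x]$ in which $\kappa=\omega_{1}$. If an inner model $N\subseteq Y$ contains a key at every $\beta\in C$, then $N$ is not a generator.
\end{lem}

\begin{proof}
Let $\langle\beta_{i}\rangle_{i<\kappa}$ enumerate $C$. Suppose that a generic extension $N[k]$ contains $x$ and $m_{\beta_{0}}$. Let $\theta=\omega_{1}^{N[k]}<\kappa$ and $X=\mathcal{P}(\beta_{\theta})^{N}$. We show that the sequence of triples
\[
t_{i}=\langle\beta_{i},B\cap\beta_{i},w\res\beta_{i}\rangle\qquad(i\leq\theta+1)
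\]
is defined by a recursion inside $N[k]$, with parameters $x$, $m_{\beta_{0}}$ and $X$.

We read $t_{0}$ from $m_{\beta_{0}}$, and at limits we take unions in each coordinate. Given $t_{i}$ with $i\leq\theta$, form the set of those $n$ for which there is $a\in X$ such that $a\subseteq\beta_{i}$, the real $r(\beta_{i},a)$ is defined, and infinitely many initial segments of $\langle r(\beta_{i},a),n\rangle$ belong to $x$. Since $X\subseteq Y$, each real tested here lies in $Y[w]$, and so $(**)$ applies to it. Thus $n$ passes the test with $a$ iff $a$ is a key at $\beta_{i}$ and $n\in m_{\beta_{i+1}}$. Since $X$ contains a key at $\beta_{i}$, the set we have formed is $m_{\beta_{i+1}}$. From it we read $t_{i+1}$.

So $w\res\beta_{\theta+1}\in N[k]$. But $\theta<\beta_{\theta+1}$, so this function makes $\theta$ countable in $N[k]$, which is absurd.
\end{proof}

Next we check that a small model runs out of keys. Suppose $\gamma\in C$ and $Z$ is a generic extension of $V$ by a poset of size less than $\gamma$. In $Z[w\res\gamma]$ we may define
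\[
K(Z,\gamma)=\{\langle r(\beta,a),n\rangle\mid\beta\in C\cap\gamma,\ a\in Z\text{ is a key at }\beta,\text{ and }n\in m_{\beta'}\},
\]
because $\beta'\leq\gamma$ for each $\beta\in C\cap\gamma$. Let $\Q(C,\gamma)$ be the poset $\C_{\gamma}*\A(\dot{K}(Z,\gamma))$ of $Z$.

\begin{lem}\label{l:trace}
If $Z\subseteq Y$, then $K\cap Z[w\res\gamma]=K(Z,\gamma)$, and this set is countable in $Z[w\res\gamma]$.
\end{lem}

\begin{proof}
Clearly $K(Z,\gamma)\subseteq K\cap Z[w\res\gamma]$. Conversely, suppose $\langle r(\beta,a),n\rangle\in K\cap Z[w\res\gamma]$. Then $w\res\beta$ and $a$ lie in $Z[w\res\gamma]$. The first gives $\beta\leq\gamma$, by the genericity of $w$.

For the second, take a $\C_{\gamma}$-name $\dot{a}\in Z$ for $a$. Since $a\in Y$ and $w$ is $Y$-generic, some condition forces $\dot{a}=\check{a}$ over $Y$. So $a$ is the set of ordinals that this condition forces into $\dot{a}$, and hence $a\in Z$. It follows that $a$ is $\gamma$-small. As $a$ is not $\beta$-small, we must have $\beta<\gamma$. This proves the equality.

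Finally, $\gamma$ remains a strong limit in $Z$, so $K(Z,\gamma)$ has size at most $\gamma$. And $\gamma$ is countable in $Z[w\res\gamma]$, because it is singular in $V$.
\end{proof}

\subsection{The iteration}

Let $\lambda=2^{\kappa}$, and let $\langle C_{\xi}\rangle_{\xi<\lambda}$ list the club subsets of $C^{*}$, each of them unboundedly often. Let $\langle\Po_{\xi}\rangle_{\xi\leq\lambda}$ be the finite support iteration that forces at stage $\xi$ with $\Q(C_{\xi})$, as computed in the $\Po_{\xi}$-extension. Every $\Po_{\xi}$ has the $\kappa$-cc. Since $\lambda^{<\kappa}=\lambda$, counting names shows that we may take $|\Po_{\lambda}|=\lambda$ and that $\Po_{\lambda}$ forces $2^{\aleph_{0}}=\lambda$. It also forces $\kappa=\omega_{1}$. Let $G$ be $\Po_{\lambda}$-generic, and let $w^{\xi}$ and $x^{\xi}$ be the objects added at stage $\xi$.

We have to show that $M$ survives as a generator. Preservation results of this kind for definable ccc posets are studied by \citet{BB}. Here we find small complete suborders directly, using two standard facts from the matrix iterations of \citet{BS}.

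\begin{fact}[{see \citealp{BF}}]\label{f:mat}
If $\Po$ is a complete suborder of $\Po'$, and $\Po'$ forces that $\dot{\Q}$ is a $V^{\Po}$-complete suborder of $\dot{\Q}'$, then $\Po*\dot{\Q}$ is a complete suborder of $\Po'*\dot{\Q}'$. Given two finite support iterations of the same limit length, if each proper initial segment of the first is a complete suborder of the corresponding segment of the second, then the same holds of their limits.
\end{fact}

\begin{lem}\label{l:gen}
In $V[G]$, the model $M$ is a generator.
\end{lem}

\begin{proof}
A \emph{bound} is a function $f\in V$ into $\kappa$ whose domain is a subset of $\lambda$ of size less than $\kappa$. Given a bound, we attempt to define a finite support iteration $\langle\Po^{f}_{\xi}\rangle_{\xi\leq\lambda}$. At $\xi\notin\dom(f)$, the iterand is trivial. At $\xi\in\dom(f)$, we require that
\[
f(\xi)\in C_{\xi}\quad\text{and}\quad|\Po^{f}_{\xi}|<f(\xi),
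\]
and we force with $\Q(C_{\xi},f(\xi))$ as computed in the $\Po^{f}_{\xi}$-extension. Call $f$ \emph{fast} if these requirements are always met.

Since $\kappa$ is inaccessible and there are fewer than $\kappa$ nontrivial stages, each $\Po^{f}_{\xi}$ has size less than $\kappa$, with the usual economy in the choice of names. Moreover, it depends only on $f\res\xi$. So by choosing values recursively, we see that every bound lies pointwise below a fast bound with the same domain.

\begin{claim}
If $f$ is fast, then $\Po^{f}_{\xi}$ is a complete suborder of $\Po_{\xi}$ for all $\xi\leq\lambda$.
\end{claim}

We argue by induction. Limit stages and trivial stages are covered by Fact \ref{f:mat}. Suppose $\xi\in\dom(f)$ and put $\gamma=f(\xi)$. Let $Y$ be any $\Po_{\xi}$-extension and let $Z\subseteq Y$ be the induced $\Po^{f}_{\xi}$-extension. The poset $\C_{\gamma}$ is a complete suborder of $\C_{\kappa}$. After these two collapses, Lemmas \ref{l:trace} and \ref{l:ad} show that $\A(K(Z,\gamma))$, computed in $Z[w\res\gamma]$, is a $Z[w\res\gamma]$-complete suborder of $\A(K)$, computed in $Y[w]$. Two applications of Fact \ref{f:mat} finish the claim. Note that the generics for the two coding posets give the same set $x^{\xi}$.

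It remains to see that the posets $\Po^{f}_{\lambda}$ capture every real. Let $\B=RO(\Po_{\lambda})$. For a bound $f$, let $\B_{f}$ be the complete subalgebra generated by the Boolean values of the statements
\[
w^{\xi}(n,\alpha)=\nu\quad\text{and}\quad t\in x^{\xi},
\]
where $\xi\in\dom(f)$, $n<\omega$, $\nu<\alpha<f(\xi)$ and $t\in2^{<\omega}$. If $f$ is fast, then the claim gives $\B_{f}\subseteq RO(\Po^{f}_{\lambda})$. Any fewer than $\kappa$ of the algebras $\B_{f}$ are contained in a single $\B_{f}$ with $f$ fast. Since $\B$ has the $\kappa$-cc, their union $\B^{*}$ is therefore a complete subalgebra of $\B$.

The model $V[G\cap\B^{*}]$ contains the sequence $\langle w^{\xi},x^{\xi}\rangle_{\xi<\lambda}$, from which $G$ can be recovered by recursion on $\xi$. So it is all of $V[G]$. Thus each real in $V[G]$ has a $\B^{*}$-name given by countably many Boolean values, and these values lie in one $\B_{f}$ with $f$ fast. The real then belongs to the $\Po^{f}_{\lambda}$-extension of $V$.

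Each element of $HC$ is coded by a real, and $\Po^{f}_{\lambda}$ is isomorphic to a poset in $M=V_{\kappa}$. So each element of $HC$ is generic over $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:force}]
Only domination remains. Suppose that in $V[G]$ there is a $B$-reshaped generator $N$ that $M$ does not dominate. By Lemma \ref{l:keys} and the $\kappa$-cc, there is a club $C\subseteq C^{*}$ in $V$ such that $N$ contains a key at every $\beta\in C$. Each $N_{\alpha}$ is countable, so $|N|=\kappa<\mathrm{cf}(\lambda)$. Each element of $N$ is coded by a real, which appears at some stage below $\lambda$. Hence there is $\xi<\lambda$ such that $C_{\xi}=C$ and $N$ is contained in the $\Po_{\xi}$-extension. Lemma \ref{l:kill}, applied at stage $\xi$, says that $N$ is not a generator.
\end{proof}

\subsection{Two applications}

To complete the Main Theorem, we choose the ground model so that reshaping is automatic.

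\begin{thm}\label{t:yes}
Suppose that a theory $T$ holds in $V_{\delta}$ for some inaccessible $\delta$. Then over some $L[B]$ one can force that $2^{\aleph_{0}}=\aleph_{2}$ and that $MV^{\dagger}_{2}$ has a full model, one of whose worlds satisfies $T$. Conversely, if $MV^{\dagger}_{2}$ has a full model, then $\omega_{1}$ is inaccessible in $L$.
\end{thm}

\begin{proof}
Let $\kappa$ be least such that, for some $B\subseteq\kappa$, the cardinal $\kappa$ is inaccessible in $L[B]$ and $V_{\kappa}^{L[B]}\models T$. There is such a $\kappa$, since we can code $V_{\delta}$ by a subset of $\delta$. Fix a witness $B$. In $L[B]$ we have $2^{\kappa}=\kappa^{+}$ and $V_{\kappa}=L_{\kappa}[B]$, and there are club many $\beta<\kappa$ with
\[
V_{\beta}=L_{\beta}[B]\prec V_{\kappa}.
\]
For such $\beta$, the models $L[B\cap\beta]$ and $L[B]$ have the same $V_{\beta}$, and it satisfies $ZFC+T$. If $\beta$ were regular in $L[B\cap\beta]$, then it would be inaccessible there, contradicting the minimality of $\kappa$. So $\beta$ is singular in $L[B\cap\beta]$.

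Thus $\kappa$ is not Mahlo in $L[B]$, and we may apply Theorem \ref{t:force} over $L[B]$. In the extension every generator is $B$-reshaped, with $a=\emptyset$. So $M=V_{\kappa}^{L[B]}$ dominates every generator, and $\W_{M}$ is a full model of $MV^{\dagger}_{2}$.

For the converse, a full model gives an inner model of $HC$, and so $L_{\omega_{1}}\models ZFC$. Hence $\omega_{1}$ is a regular limit cardinal in $L$.
\end{proof}

For example, $T$ may assert that there is a proper class of Woodin cardinals, or of extendible cardinals. These large cardinals live inside the multiverse. We might also worry that large cardinals in the surrounding universe could rule out full models, as the continuum hypothesis does. A further weakening of the schema shows that they cannot. Let $MV^{\ddagger}$ be $MV$ with Global and the following.
\begin{quote}
If $N$ is a generator, then $N$ is contained in a world, unless $N$ has a proper class of inaccessible cardinals and no world does.
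\end{quote}

\begin{thm}\label{t:ddag}
$MV^{\ddagger}$ is a strongly internally categorical axiomatization of $MV$. If $\kappa$ is the least inaccessible cardinal, then a poset of size $2^{\kappa}$ forces that $MV^{\ddagger}_{2}$ has a full model.
\end{thm}

\begin{proof}
It is an axiomatization by Fact \ref{f:me}. Having a proper class of inaccessibles is invariant under set forcing, so it holds in all worlds of a multiverse or in none. Work in $MV^{\ddagger}(0,1)$ and identify the set domains by Lemma \ref{l:sets}. Suppose the $1$-worlds have a proper class of inaccessibles. Then the exception never applies on side $1$, so every $0$-world is contained in a $1$-world. Inaccessibility is downward absolute, so the $0$-worlds have a proper class of inaccessibles too. By symmetry, the two sides agree on this matter. Hence neither side's exception applies to the other side's worlds, and the proof of Theorem \ref{t:cat} goes through.

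Now apply Theorem \ref{t:force} to the least inaccessible, with $B=\emptyset$. Let $N$ be a generator with only boundedly many inaccessibles. The strong limit cardinals of $N$ form a club in $\kappa$, and all sufficiently large ones are singular in $N$. So $N$ is $\emptyset$-reshaped, and $M$ dominates it. Since $M$ has no inaccessibles, no world of $\W_{M}$ has a proper class of them, and so the remaining generators fall under the exception.
\end{proof}

\begin{cor}
Suppose there is an inaccessible cardinal, and let $\kappa$ be the least. The statement that some internally categorical axiomatization of $MV$ has a full model can be forced to hold, and can be forced to fail, by posets of size at most $2^{\kappa}$.
\end{cor}

\begin{proof}
For the first, use Theorem \ref{t:ddag}. For the second, force the continuum hypothesis and use Theorem \ref{t:no}.
\end{proof}

By the method of \citet{LS}, the usual large cardinal axioms therefore leave this statement undecided.

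\section{Discussion}\label{sec:disc}

Meadows' worry was that World-domination, unlike Replacement, is justified by facts about definability and not by a second order principle. Theorem \ref{t:no} confirms this for World-domination itself. But his categoricity argument uses only part of that schema, and the part that it uses has a natural second order reading: any inner model that could serve as a world for these sets is already contained in a world. Theorem \ref{t:yes} shows that this principle can be true.

Indeed, the sets can determine the worlds outright. Apply Theorem \ref{t:force} over $L$, with $B=\emptyset$. Every generator $N$ is then reshaped, so $L_{\kappa}\subseteq N\subseteq L_{\kappa}[g]$ for some generic $g$. By Fact \ref{f:int} and Lemma \ref{l:full}, there is exactly one model of $MV$ with set domain $HC$. This contrasts with the countable case, where Meadows constructs distinct multiverses on the same sets.

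The cost is that the second order reading is no longer neutral about the continuum. The full model still has worlds in which the continuum hypothesis holds and worlds in which it fails. But whoever believes in that model must deny the hypothesis in the universe where the second order quantifiers are interpreted. The value $\aleph_{2}$ in Theorem \ref{t:yes} is the least that Theorem \ref{t:no} allows.

I should mark two limits. First, Theorem \ref{t:no} concerns axiomatizations that include Global and that are internally categorical with separate world sorts. Both $MV^{*}$ and $MV^{\dagger}$ are of this kind. I have not treated an axiomatization whose categoricity depends on the two multiverses sharing one world sort. Second, the full model of $MV^{\dagger}_{2}$ was obtained over $L[B]$, and it is only for $MV^{\ddagger}_{2}$ that we have a construction over an arbitrary universe with an inaccessible. I do not know whether a full model of $MV^{\dagger}_{2}$ itself can coexist with, say, a supercompact cardinal in the surrounding universe.

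\subsection*{Conclusion}

The internal categoricity of the generic multiverse needs neither a common domain nor the domination of every inner model. Dominating the generators is enough, and the resulting second order theory consistently has a unique full model. This requires an inaccessible cardinal in $L$ and the failure of the continuum hypothesis, and no other internally categorical axiomatization of the kind considered here can avoid either requirement.

\end{document}
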